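\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bX}{\bar X}

\begin{document}

\title[A Direct Existence Proof for Mean-Field Games]{A Direct Proof of the Carmona--Delarue Existence Theorem for Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91A16; Secondary 60H10, 93E20}


\begin{abstract}
We give a short proof of the theorem of Carmona and Delarue on the forward-backward system of McKean-Vlasov type attached to a mean-field game with affine dynamics and convex costs of quadratic growth. The assumptions and the conclusions, including the regularity of the value function, are the original ones. The known argument starts from costs that are Lipschitz in the state, and reaches the general case by two successive approximations. Here the costs are never modified. The optimal state is a Lipschitz function of the Brownian path, with a constant independent of the distribution of the population, and this yields both the compactness and the a priori bound needed for one application of Schaefer's fixed point theorem. The same method allows the mean-reverting assumption to be weakened.
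\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Mean-field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe equilibria among many identical players. A representative player optimizes against a given flow of probability measures, and the flow is an equilibrium if it is also the flow of laws of the optimal state. Carmona and Delarue \cite{CD} used the stochastic maximum principle to express this condition as a Forward-Backward Stochastic Differential Equation (FBSDE) of McKean-Vlasov type. Their main result \cite[Theorem 2]{CD} solves this equation on any time interval, for affine dynamics, possibly degenerate noise and convex costs of quadratic growth. It also represents the backward component as a Lipschitz function of the forward one, which is the starting point of their construction of approximate Nash equilibria.

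Most of the work in \cite{CD} is caused by the quadratic growth. Schauder's theorem is first applied to costs with bounded derivatives in the state. A stability result, with its own a priori estimates and compactness argument, then allows a passage to the limit in the costs. It is used twice. Convex costs are approximated by strongly convex ones, and these by truncated Legendre transforms, whose measure argument has to be cut off in two ways to preserve the assumptions. The monograph \cite[Chapter 4]{CDbook} and Fujii's extension to several populations \cite{Fujii} follow the same plan. The other approaches we know of require different hypotheses. Lacker's relaxed control method \cite{Lacker} excludes costs that are quadratic in both the state and the control, and the well-posedness results of \cite{Ahuja,BHTY} rest on monotonicity conditions. M\'esz\'aros and Mou \cite{MM} derive compactness from convexity and a Lipschitz bound on the optimal feedback, as we do, but they assume in particular that the derivatives of the costs are Lipschitz in the measure.

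\vskip 2pt
Our aim is to prove the theorem of \cite{CD} without any approximation. By convexity, the optimal feedback is Lipschitz in the state, uniformly over all flows of measures. The noise being additive, the optimal state is then a uniformly Lipschitz function of the Brownian path. We use this fact twice. First, it makes the best response a \emph{compact} map of the Banach space $\cC([0,T];L^2(\Omega;\RR^d))$. Second, it bounds the variance of the optimal state by a constant, however large the flow may be, so that only the mean remains to be estimated. Schaefer's theorem asks for this estimate when the population is a rescaled copy $\theta X$ of the optimal state $X$. The mean-reverting assumption of \cite{CD} is compatible with such a rescaling, and a single comparison with the null control concludes.

The analysis for a fixed flow is shorter as well. In \cite{CD}, solutions on small intervals are pasted together by the method of \cite{Delarue}. We obtain a solution on the whole interval by minimizing the cost, and we read all the properties of the value function from one pointwise inequality. No result from \cite{CD}, or from the theory of coupled FBSDEs, is used. Apart from textbook analysis and It\^o calculus, we rely only on the solvability of linear backward equations and on Schaefer's theorem.

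\vskip 2pt
Several ingredients are borrowed. The uniform Lipschitz bound on the value function is already in \cite{CD}. So are the ideas of proving continuity by comparing costs, of testing against the null control, and of replacing a law by the Dirac mass at its mean. Solving an adjoint system by minimization in a Hilbert space is classical; see \cite{BGY,LiYu} for recent instances. The duality between two solutions is that of Hu and Peng \cite{HuPeng} and Peng and Wu \cite{PengWu}, and we combine it with an inequality of Baillon and Haddad \cite{BH}. Representing measures by random variables is Lions' device (see \cite{Cardaliaguet}), and the pathwise treatment of additive noise in McKean-Vlasov equations goes back to Tanaka (see \cite{CDFM}). Our contribution is to apply the pathwise bound before the fixed point argument, together with the rescaling of random variables. This is what makes the approximations unnecessary.

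Section \ref{se:notation} sets up the control problem and Section \ref{se:main} proves the theorem. Section \ref{se:weaker}, which is not needed for the proof, weakens the mean-reverting assumption. We do not revisit the application to games with finitely many players.

\section{\textbf{Notation, Assumptions and the Control Problem}}
\label{se:notation}

We fix $T>0$, a point $x_0\in\RR^d$, a matrix $\sigma\in\RR^{d\times m}$, and an $m$-dimensional Wiener process $W$ for a filtration $(\cF_t)_{0\le t\le T}$ satisfying the usual conditions. We write $\EE_t$ for $\EE[\,\cdot\,|\cF_t]$, $\|\eta\|_2$ and $\PP_\eta$ for the $L^2$ norm and the law of a random variable $\eta$, and $a^\dagger$ for the transpose of a matrix $a$. The set $\cP_2(\RR^d)$ of probability measures with a finite second moment carries the Wasserstein distance $W_2$, and $M_2(\mu)=W_2(\mu,\delta_0)$. Recall that
\begin{equation}
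\label{eq:W2}
W_2(\PP_\eta,\PP_{\eta'})\le\|\eta-\eta'\|_2,\qquad M_2(\PP_\eta)=\|\eta\|_2 .
\end{equation}
A \emph{flow} is a continuous map $t\mapsto\mu_t$ from $[0,T]$ to $\cP_2(\RR^d)$.

\subsection{The Coefficients}
The drift $b$, the running cost $f$ and the terminal cost $g$ are Borel functions of $t\in[0,T]$, $x\in\RR^d$, $\mu\in\cP_2(\RR^d)$ and $\alpha\in\RR^k$. The following assumptions, numbered as in \cite{CD}, hold throughout for some constants $\lambda,c_L>0$.

\vskip 2pt\noindent
\textbf{(A.1), (A.3)} The drift is $b(t,x,\mu,\alpha)=b_0(t,\mu)+b_1(t)x+b_2(t)\alpha$.

\vskip 2pt\noindent
\textbf{(A.2)} The function $(x,\alpha)\mapsto f(t,x,\mu,\alpha)$ has a $c_L$-Lipschitz gradient, and
\[
f(t,x',\mu,\alpha')\ge f(t,x,\mu,\alpha)+\bigl\langle(x'-x,\alpha'-\alpha),\partial_{(x,\alpha)}f(t,x,\mu,\alpha)\bigr\rangle+\lambda|\alpha'-\alpha|^2 .
\]

\noindent
\textbf{(A.4)} The function $x\mapsto g(x,\mu)$ is convex and has a $c_L$-Lipschitz gradient.

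\vskip 2pt\noindent
\textbf{(A.5)} The functions $b_0$, $b_1$, $b_2$ are bounded by $c_L$, as are the values of $f$, $\partial_xf$, $\partial_\alpha f$ at the points $(t,0,\delta_0,0)$. The function $b_0$ is $c_L$-Lipschitz in $\mu$. Finally,
\begin{multline*}
|f(t,x',\mu',\alpha')-f(t,x,\mu,\alpha)|\\
\le c_L\bigl[1+|(x,\alpha)|+|(x',\alpha')|+M_2(\mu)+M_2(\mu')\bigr]\bigl[|(x'-x,\alpha'-\alpha)|+W_2(\mu,\mu')\bigr],
\end{multline*}
and $g$ satisfies the same inequality without the variables $t,\alpha,\alpha'$.

\vskip 4pt
The letter $c$ denotes a constant which may change from line to line, but depends only on $T$, $x_0$, $\sigma$, $\lambda$, $c_L$ and the dimensions. In particular, \emph{it never depends on a flow}. By (A.5), the costs have at most quadratic growth, and
\begin{equation}
\label{eq:growth}
|\partial_{(x,\alpha)}f(t,x,\mu,\alpha)|+|\partial_xg(x,\mu)|\le c\bigl(1+|x|+|\alpha|+M_2(\mu)\bigr).
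\end{equation}

\subsection{The Minimizer of the Hamiltonian}
\label{sub:H}
Let $H(t,x,\mu,y,\alpha)=\langle b(t,x,\mu,\alpha),y\rangle+f(t,x,\mu,\alpha)$. Since $H-\lambda|\alpha|^2$ is convex in $\alpha$, the function $H$ has a unique minimizer $\hat\alpha(t,x,\mu,y)$. It is the only solution $\alpha$ of
\begin{equation}
\label{eq:foc}
b_2^\dagger(t)y+\partial_\alpha f(t,x,\mu,\alpha)=0 .
\end{equation}
The function $\hat\alpha$ is Borel because its graph is. Strong convexity also gives
\[
2\lambda\,|\hat\alpha(t,x,\mu,y)-\alpha|\le|b_2^\dagger(t)y+\partial_\alpha f(t,x,\mu,\alpha)|,\qquad\alpha\in\RR^k .
\]
The choice $\alpha=\hat\alpha(t,x',\mu,y')$ shows that $\hat\alpha$ is $c$-Lipschitz in $(x,y)$. The choice $\alpha=0$ shows that $|\hat\alpha(t,x,\mu,y)|\le c(1+|x|+|y|+M_2(\mu))$.

\subsection{Optimization Against a Fixed Flow}
Fix a flow $\mu$ and a pair $(t,x)\in[0,T]\times\RR^d$. Let $\bA_t$ be the Hilbert space of $\RR^k$-valued processes $\beta$ on $[t,T]$ that are progressively measurable for the augmented filtration of $(W_s-W_t)_{s\ge t}$ and satisfy $\|\beta\|^2:=\EE\int_t^T|\beta_s|^2ds<\infty$. The state $U^\beta$ and the cost $J(\beta)$ are defined by
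\begin{equation}
\label{eq:control}
\begin{split}
&dU^\beta_s=b(s,U^\beta_s,\mu_s,\beta_s)\,ds+\sigma\,dW_s,\qquad U^\beta_t=x,\\
&J(\beta)=\EE\biggl[g(U^\beta_T,\mu_T)+\int_t^Tf(s,U^\beta_s,\mu_s,\beta_s)\,ds\biggr].
\end{split}
\end{equation}
As $\partial_xH=b_1^\dagger y+\partial_xf$, the adjoint system of this problem is
\begin{equation}
\label{eq:frozen}
\begin{aligned}
dX_s&=b(s,X_s,\mu_s,\alpha_s)\,ds+\sigma\,dW_s, &\alpha_s&=\hat\alpha(s,X_s,\mu_s,Y_s),\\
dY_s&=-\bigl[b_1^\dagger(s)Y_s+\partial_xf(s,X_s,\mu_s,\alpha_s)\bigr]ds+Z_s\,dW_s,\quad &Y_T&=\partial_xg(X_T,\mu_T).
\end{aligned}
\end{equation}
A \emph{solution on $[t,T]$} is an $(\cF_s)$-progressively measurable triple $(X,Y,Z)$, with $X$ and $Y$ continuous, that satisfies \eqref{eq:frozen} and, as in \cite{CD},
\begin{equation}
\label{eq:L2}
\EE\biggl[\sup_{t\le s\le T}\bigl(|X_s|^2+|Y_s|^2\bigr)+\int_t^T|Z_s|^2ds\biggr]<\infty .
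\end{equation}
Its initial value $X_t$ may be random.

We shall use the usual duality between the two linear equations
\[
dV_s=\bigl[b_1(s)V_s+b_2(s)\beta_s\bigr]ds,\qquad dP_s=-\bigl[b_1^\dagger(s)P_s+G_s\bigr]ds+Q_s\,dW_s .
\]
If all these processes are progressively measurable, $(V,P,Q)$ satisfies \eqref{eq:L2}, and $\beta$, $G$ are square integrable, then It\^o's product rule gives
\begin{equation}
\label{eq:duality}
\langle V_t,P_t\rangle=\EE_t\biggl[\langle V_T,P_T\rangle+\int_t^T\bigl(\langle V_s,G_s\rangle-\langle\beta_s,b_2^\dagger(s)P_s\rangle\bigr)ds\biggr].
\end{equation}
Indeed, the stochastic integral is a martingale because $\sup_s|V_s|\,(\int_t^T|Q_s|^2ds)^{1/2}$ is integrable. Taking $\beta=0$ and letting $V_t$ run through the canonical basis of $\RR^d$, we also get
\begin{equation}
\label{eq:backward}
|P_t|^2\le c\,\EE_t\biggl[|P_T|^2+\int_t^T|G_s|^2ds\biggr].
\end{equation}

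\begin{proposition}
\label{prop:control}
The cost $J$ has a unique minimizer $\alpha\in\bA_t$. It satisfies
\begin{equation}
\label{eq:optimal}
\|\alpha\|\le c\bigl(1+|x|+\sup_sM_2(\mu_s)\bigr),\qquad J(\alpha)+\lambda\|\beta-\alpha\|^2\le J(\beta)\quad\text{for all }\beta\in\bA_t .
\end{equation}
Moreover, \eqref{eq:frozen} has a solution on $[t,T]$ for which $X=U^\alpha$ and $Y_t$ is deterministic.
\end{proposition}

\begin{proof}
For $\alpha,\beta\in\bA_t$, the process $V=U^{\alpha+\beta}-U^\alpha$ solves $dV_s=[b_1(s)V_s+b_2(s)\beta_s]ds$ with $V_t=0$. It is thus linear in $\beta$, and $\EE\sup_s|V_s|^2\le c\|\beta\|^2$. By \eqref{eq:growth} and dominated convergence, the G\^ateaux derivative of $J$ at $\alpha$ is the bounded linear form
\[
DJ(\alpha)\beta=\EE\biggl[\langle V_T,\partial_xg\rangle+\int_t^T\bigl(\langle V_s,\partial_xf\rangle+\langle\beta_s,\partial_\alpha f\rangle\bigr)ds\biggr],
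\]
the derivatives being evaluated along $(U^\alpha,\mu,\alpha)$. By (A.2) and (A.4),
\[
J(\beta)\ge J(\alpha)+DJ(\alpha)(\beta-\alpha)+\lambda\|\beta-\alpha\|^2 .
\]
Hence $J$ is coercive and weakly lower semicontinuous, and has a minimizer, which we call $\alpha$ from now on. Since $DJ(\alpha)=0$, we obtain the second bound in \eqref{eq:optimal}, and uniqueness. The convexity inequality based at $0$, together with $J(\alpha)\le J(0)$, gives $\lambda\|\alpha\|\le\|DJ(0)\|$. By \eqref{eq:growth}, this is the first bound.

With this $\alpha$ and with $X=U^\alpha$, the second line of \eqref{eq:frozen} is a linear backward equation with bounded coefficient and square integrable data. Such an equation has a solution $(Y,Z)$ satisfying \eqref{eq:L2} in the augmented filtration of $(W_s-W_t)_{s\ge t}$; see \cite{PP}. In particular, $Y_t$ is deterministic. By \eqref{eq:duality},
\[
0=DJ(\alpha)\beta=\EE\int_t^T\bigl\langle\beta_s,\,b_2^\dagger(s)Y_s+\partial_\alpha f(s,X_s,\mu_s,\alpha_s)\bigr\rangle ds,\qquad\beta\in\bA_t .
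\]
In view of \eqref{eq:foc}, $\alpha_s=\hat\alpha(s,X_s,\mu_s,Y_s)$ holds $ds\otimes d\PP$-almost everywhere.
\end{proof}

\section{\textbf{Solvability of the Mean-Field FBSDE}}
\label{se:main}

At equilibrium, the flow in \eqref{eq:frozen} is the flow of laws of $X$. This leads to the system
\begin{equation}
\label{eq:mkv}
\begin{split}
&dX_t=b\bigl(t,X_t,\PP_{X_t},\hat\alpha(t,X_t,\PP_{X_t},Y_t)\bigr)dt+\sigma\,dW_t,\\
&dY_t=-\partial_xH\bigl(t,X_t,\PP_{X_t},Y_t,\hat\alpha(t,X_t,\PP_{X_t},Y_t)\bigr)dt+Z_t\,dW_t,\\
&X_0=x_0,\qquad Y_T=\partial_xg(X_T,\PP_{X_T}),
\end{split}
\end{equation}
whose solutions are again understood in the class \eqref{eq:L2}.

\subsection{Further Assumptions and Main Result}
The last two assumptions of \cite{CD} are the following. The second one is called there the \emph{weak mean-reverting} condition.

\vskip 2pt\noindent
\textbf{(A.6)} $|\partial_\alpha f(t,x,\mu,0)|\le c_L$ for every $(t,x,\mu)$.

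\vskip 2pt\noindent
\textbf{(A.7)} Both $\langle x,\partial_xf(t,0,\delta_x,0)\rangle$ and $\langle x,\partial_xg(0,\delta_x)\rangle$ are at least $-c_L(1+|x|)$, for every $(t,x)$.

\begin{theorem}[Carmona and Delarue]
\label{th:main}
Assume (A.1--7). Then \eqref{eq:mkv} has a solution. For every solution $(X,Y,Z)$, there are a function $u:[0,T]\times\RR^d\to\RR^d$ and a constant $C$ such that
\[
|u(t,x)|\le C(1+|x|),\qquad|u(t,x)-u(t,x')|\le C|x-x'|
\]
for all $t,x,x'$, and such that, almost surely, $Y_t=u(t,X_t)$ for all $t\in[0,T]$. Furthermore, $\EE[\sup_{0\le t\le T}|X_t|^\ell]<\infty$ for every $\ell\ge1$.
\end{theorem}

Existence will follow from this classical result \cite{Schaefer}; see also \cite[Theorem 11.3]{GT}.

\vskip 4pt\noindent
\textbf{Schaefer's theorem.} \emph{Let $\Phi$ be a continuous map of a Banach space into itself which sends bounded sets to relatively compact sets. If the set of all $\xi$ such that $\xi=\theta\Phi(\xi)$ for some $\theta\in(0,1]$ is bounded, then $\Phi$ has a fixed point.}

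\begin{remark}
A topological ingredient is to be expected, because Theorem \ref{th:main} contains a form of Brouwer's theorem. Let $\psi:\RR^d\to\RR^d$ be bounded and Lipschitz. Take $T=1$, $x_0=0$, $\sigma=0$, $b=\alpha$, $f=|\alpha|^2/2$ and $g(x,\mu)=-\langle x,\psi(\bar\mu)\rangle$, where $\bar\mu$ is the mean of $\mu$. Then (A.1--7) hold, and \eqref{eq:mkv} forces $\EE X_1=\psi(\EE X_1)$.
\end{remark}

\subsection{The FBSDE Value Function}
If $\varphi$ is convex on a Euclidean space and has a $c_L$-Lipschitz gradient, the Baillon--Haddad inequality states that
\begin{equation}
\label{eq:BH}
|\partial\varphi(z)-\partial\varphi(z')|^2\le c_L\langle z-z',\partial\varphi(z)-\partial\varphi(z')\rangle .
\end{equation}
To check it, note that $\psi=\varphi-\langle\partial\varphi(z'),\cdot\,\rangle$ is minimal at $z'$. Thus $\psi(z')\le\psi(z-\partial\psi(z)/c_L)\le\psi(z)-|\partial\psi(z)|^2/(2c_L)$. Adding the inequality obtained by exchanging $z$ and $z'$ gives \eqref{eq:BH}.

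Given a flow $\mu$, we let $u^\mu(t,x)$ be the deterministic value $Y_t$ provided by Proposition \ref{prop:control}.

\begin{lemma}
\label{le:u}
The function $u^\mu$ is Borel and $c$-Lipschitz in $x$, and $u^\mu(\cdot,0)$ is bounded. Every solution of \eqref{eq:frozen} on $[0,T]$ satisfies, almost surely, $Y_t=u^\mu(t,X_t)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
\textit{First Step.} Take two solutions on $[t,T]$, and let $\Delta$ denote the difference between the values of a quantity along them. Then $d\Delta X_s=[b_1(s)\Delta X_s+b_2(s)\Delta\alpha_s]ds$, and $-b_2^\dagger\Delta Y=\Delta\partial_\alpha f$ by \eqref{eq:foc}. Applying \eqref{eq:backward}, \eqref{eq:BH} and \eqref{eq:duality} in this order, we get
\[
\begin{split}
|\Delta Y_t|^2&\le c\,\EE_t\biggl[|\Delta\partial_xg|^2+\int_t^T|\Delta\partial_xf|^2ds\biggr]\\
&\le c\,\EE_t\biggl[\langle\Delta X_T,\Delta\partial_xg\rangle+\int_t^T\bigl(\langle\Delta X_s,\Delta\partial_xf\rangle+\langle\Delta\alpha_s,\Delta\partial_\alpha f\rangle\bigr)ds\biggr]
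=c\,\langle\Delta X_t,\Delta Y_t\rangle .
\end{split}
\]
Hence $|\Delta Y_t|\le c|\Delta X_t|$. Let the second solution be the one started from $(t,x)$ in Proposition \ref{prop:control}. We find that, for every solution on $[t,T]$ and every $x\in\RR^d$,
\begin{equation}
\label{eq:key}
|Y_t-u^\mu(t,x)|\le c\,|X_t-x|\qquad\text{almost surely.}
\end{equation}

\textit{Second Step.} For the solution started from $(t,x')$, \eqref{eq:key} is the Lipschitz property. For the solution started from $(t,x)$, we apply \eqref{eq:key} at a later time $s$ and obtain
\[
|u^\mu(s,x)-\EE Y_s|\le c\,\EE|X_s-x|,\qquad t\le s\le T .
\]
So $u^\mu(\cdot,x)$ is bounded on $[t,T]$ and right-continuous at $t$. As $(t,x)$ is arbitrary, $u^\mu$ is Borel and $u^\mu(\cdot,0)$ is bounded on $[0,T]$.

Finally, take any solution on $[0,T]$. For fixed $t$, \eqref{eq:key} holds for all $x\in\mathbb Q^d$ outside a single null set, and letting $x\to X_t(\omega)$ gives $Y_t=u^\mu(t,X_t)$ almost surely. Both sides are right-continuous in $t$, so they are indistinguishable.
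\end{proof}

The rest of the proof rests on the following consequence.

\begin{corollary}
\label{co:path}
For every flow $\mu$, there are maps $F_t:\cC([0,T];\RR^m)\to\RR^d$, with $t\mapsto F_t(w)$ continuous and
\begin{equation}
\label{eq:path}
|F_t(w)-F_t(w')|\le c\,\|w-w'\|_\infty,\qquad 0\le t\le T,
\end{equation}
such that every solution of \eqref{eq:frozen} on $[0,T]$ with $X_0=x_0$ satisfies, almost surely, $X_t=F_t(W)$ for all $t$. In particular,
\begin{equation}
\label{eq:variance}
\|X_t-\EE X_t\|_2\le\|X_t-F_t(0)\|_2\le c .
\end{equation}
\end{corollary}

\begin{proof}
Set $B(t,x)=b(t,x,\mu_t,\hat\alpha(t,x,\mu_t,u^\mu(t,x)))$. By Subsection \ref{sub:H} and Lemma \ref{le:u}, $B$ is Borel and $c$-Lipschitz in $x$, and $B(\cdot,0)$ is bounded. For each continuous path $w$, the equation
\[
F_t(w)=x_0+\int_0^tB(s,F_s(w))\,ds+\sigma w_t
\]
thus has a unique continuous solution, and Gronwall's lemma gives \eqref{eq:path}. By Lemma \ref{le:u}, $X$ solves this equation with $w=W$. For \eqref{eq:variance}, recall that the mean is the best constant approximation in $L^2$, and that $\|W\|_\infty$ is square integrable.
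\end{proof}

\subsection{The Best Response Map}
We work in the Banach space
\[
\cE=\cC\bigl([0,T];L^2(\Omega;\RR^d)\bigr),\qquad\|\xi\|=\sup_{0\le t\le T}\|\xi_t\|_2 .
\]
By \eqref{eq:W2}, each $\xi\in\cE$ defines a flow $\mu_t=\PP_{\xi_t}$. For this flow and the starting point $(0,x_0)$, we write $U^{\xi,\beta}$ and $J(\beta;\xi)$ for the state and the cost in \eqref{eq:control}, and $\alpha^\xi$ for the minimizer. The best response to $\xi$ is
\[
\Phi(\xi)=U^{\xi,\alpha^\xi}\in\cE .
\]
Since $b_0$, $b_1$, $b_2$ are bounded and $b_0$ is Lipschitz, Gronwall's lemma gives
\begin{equation}
\label{eq:state}
\begin{gathered}
\|U^{\xi,\beta}\|\le c(1+\|\beta\|),\qquad
\|U^{\xi,\beta}_t-U^{\xi,\beta}_s\|_2\le c(1+\|\beta\|)|t-s|^{1/2},\\
\|U^{\xi,\beta}-U^{\xi',\beta'}\|\le c\bigl(\|\xi-\xi'\|+\|\beta-\beta'\|\bigr).
\end{gathered}
\end{equation}
It is convenient to regard the state, the population and the control as independent variables. For $p=(U,\xi,\beta)\in\cE\times\cE\times\bA_0$, let $\|p\|=\|U\|+\|\xi\|+\|\beta\|$ and
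\[
I(p)=\EE\bigl[g(U_T,\PP_{\xi_T})\bigr]+\int_0^T\EE\bigl[f(t,U_t,\PP_{\xi_t},\beta_t)\bigr]dt ,
\]
so that $J(\beta;\xi)=I(U^{\xi,\beta},\xi,\beta)$. By (A.5), \eqref{eq:W2} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:I}
|I(p)-I(p')|\le c\bigl(1+\|p\|+\|p'\|\bigr)\|p-p'\| .
\end{equation}

\begin{lemma}
\label{le:compact}
The map $\Phi$ is continuous and sends bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
We work on a ball $\{\|\xi\|\le r\}$. By \eqref{eq:optimal} and \eqref{eq:state}, both $\|\alpha^\xi\|$ and $\|\Phi(\xi)\|$ are at most $c(1+r)$ there.

\textit{First Step.} Let $\xi,\xi'$ belong to the ball, and let $\alpha,\alpha'$ be their minimizers. We write the second bound in \eqref{eq:optimal} for $\xi$ and for $\xi'$, add, and use \eqref{eq:state} and \eqref{eq:I}:
\[
2\lambda\|\alpha-\alpha'\|^2\le\bigl[J(\alpha';\xi)-J(\alpha';\xi')\bigr]+\bigl[J(\alpha;\xi')-J(\alpha;\xi)\bigr]\le c(1+r)\|\xi-\xi'\| .
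\]
By \eqref{eq:state}, $\Phi$ is continuous.

\textit{Second Step.} The image of the ball is equicontinuous in time by \eqref{eq:state}. By the Arzel\`a--Ascoli theorem, it remains to show that, for fixed $t$ and any sequence $(\xi^n)$ in the ball, $\Phi(\xi^n)_t$ has a subsequence converging in $L^2$. By Proposition \ref{prop:control} and Corollary \ref{co:path}, $\Phi(\xi^n)_t=F^n_t(W)$, where the maps $F^n_t$ are $c$-Lipschitz. Moreover, $|F^n_t(0)|\le c(1+r)$ by \eqref{eq:variance}. A diagonal argument gives a subsequence of $(F^n_t)$ converging on a countable dense subset of $\cC([0,T];\RR^m)$, hence at every point. Along it, $F^n_t(W)$ converges almost surely and is dominated by $c(1+r+\|W\|_\infty)$, so it converges in $L^2$.
\end{proof}

\subsection{The A Priori Bound}
Assumptions (A.6) and (A.7) are used only in the next lemma.

\begin{lemma}
\label{le:apriori}
If $\xi=\theta\Phi(\xi)$ with $\theta\in(0,1]$, then $\|\xi\|\le c$.
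\end{lemma}

\begin{proof}
Set $\alpha=\alpha^\xi$, $X=\Phi(\xi)$, $\bX_t=\EE X_t$ and $R=1+\|\alpha\|$. We have $\xi=\theta X$ and, by \eqref{eq:state} and \eqref{eq:variance},
\begin{equation}
\label{eq:sizes}
\|X\|\le cR,\qquad\|U^{\xi,0}\|\le c,\qquad\|X-\bX\|\le c .
\end{equation}
Comparing $\alpha$ with the null control gives $I(X,\theta X,\alpha)\le I(U^{\xi,0},\theta X,0)$. In this inequality, replace $X$ by $\bX$ and $U^{\xi,0}$ by $0$. By \eqref{eq:sizes}, the arguments of $I$ have norm at most $cR$ and move by at most $c$. Therefore \eqref{eq:I} yields
\begin{equation}
\label{eq:compare}
I(\bX,\theta\bX,\alpha)-I(0,\theta\bX,0)\le cR .
\end{equation}
In both terms, the measure argument is now the Dirac mass $\nu_t=\delta_{\theta\bX_t}$. We use (A.2) at the origin, then (A.6), and (A.7) at the point $\theta\bX_t$:
\[
\begin{split}
f(t,\bX_t,\nu_t,\alpha_t)-f(t,0,\nu_t,0)
&\ge\langle\bX_t,\partial_xf(t,0,\nu_t,0)\rangle+\langle\alpha_t,\partial_\alpha f(t,0,\nu_t,0)\rangle+\lambda|\alpha_t|^2\\
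&\ge-c_L\bigl(\theta^{-1}+|\bX_t|\bigr)-c_L|\alpha_t|+\lambda|\alpha_t|^2 .
\end{split}
\]
Likewise, $g(\bX_T,\nu_T)-g(0,\nu_T)\ge-c_L(\theta^{-1}+|\bX_T|)$. Inserting these bounds in \eqref{eq:compare} gives $\lambda\|\alpha\|^2\le c(R+\theta^{-1})$. Since $R\ge1\ge\theta$, it follows that $R^2\le cR/\theta$, that is, $\theta R\le c$. Hence $\|\xi\|=\theta\|X\|\le c$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
By Lemmas \ref{le:compact} and \ref{le:apriori} and Schaefer's theorem, $\Phi$ has a fixed point $\xi$. For the flow $\mu_t=\PP_{\xi_t}$, Proposition \ref{prop:control} provides a solution of \eqref{eq:frozen} on $[0,T]$ with $X=\Phi(\xi)=\xi$. Then $\PP_{X_t}=\mu_t$, so this is a solution of \eqref{eq:mkv}.

Now let $(X,Y,Z)$ be any solution of \eqref{eq:mkv}. By \eqref{eq:L2} and \eqref{eq:W2}, $\mu_t=\PP_{X_t}$ is a flow, and $(X,Y,Z)$ solves \eqref{eq:frozen} for it. By Lemma \ref{le:u}, $u=u^\mu$ has all the required properties. Finally, Corollary \ref{co:path} gives $\sup_t|X_t|\le\sup_t|F_t(0)|+c\|W\|_\infty$, and the right-hand side has moments of every order. \qed

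\section{\textbf{A Weaker Mean-Reverting Condition}}
\label{se:weaker}

Consider the terminal cost $g(x,\mu)=\frac12|qx+\bar q\bar\mu|^2$, where $q,\bar q$ are matrices and $\bar\mu$ is the mean of $\mu$. Condition (A.7) requires $q^\dagger\bar q\ge0$ as a quadratic form. As noted in \cite[Remark 3]{CD}, the one-dimensional linear-quadratic analysis of \cite{CDL} needs only $q(q+\bar q)\ge0$, and similarly for the running cost. Within the framework of (A.1--5), where $b_0$ is bounded, our method closes this gap. We replace (A.6) and (A.7) by the following condition.

\vskip 2pt\noindent
\textbf{(A.8)} For every $(t,x,\alpha)$,
\[
\bigl\langle(x,\alpha),\partial_{(x,\alpha)}f(t,x,\delta_x,\alpha)\bigr\rangle\ge\lambda|\alpha|^2-c_L(1+|x|),\qquad
\langle x,\partial_xg(x,\delta_x)\rangle\ge-c_L(1+|x|).
\]
As before, the derivatives do not act on the measure argument. For the above $g$, the condition reads $q^\dagger(q+\bar q)\ge0$. It follows from (A.6--7), with a larger $c_L$: compare the gradients at $(x,\alpha)$ and at the origin by convexity, and use $2\lambda|\alpha|^2-c_L|\alpha|\ge\lambda|\alpha|^2-c$.

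\begin{proposition}
The conclusions of Theorem \ref{th:main} hold under (A.1--5) and (A.8).
\end{proposition}

\begin{proof}
Only Lemma \ref{le:apriori} has to be proved again. We keep its notation and the bounds \eqref{eq:sizes}, and set $h(r)=I(r\bX,\theta\bX,r\alpha)$ for $r\in[0,1]$. The state $U^{\xi,r\alpha}=rX+(1-r)U^{\xi,0}$ lies within distance $c$ of $r\bX$. Comparing $\alpha$ with $r\alpha$, we thus get $h(1)-h(r)\le cR$, exactly as in \eqref{eq:compare}. By (A.2) and (A.4), $h'$ is $cR^2$-Lipschitz, so that
\[
(1-r)h'(1)\le cR+c(1-r)^2R^2 .
\]
The choice $1-r=R^{-1/2}$ gives $h'(1)\le cR^{3/2}$.

On the other hand, (A.8) at the points $(\theta\bX_t,\theta\alpha_t)$ gives $\theta h'(\theta)\ge\lambda\theta^2\|\alpha\|^2-cR$. As $h(r)-\lambda r^2\|\alpha\|^2$ is convex,
\[
h'(1)\ge h'(\theta)+2\lambda(1-\theta)\|\alpha\|^2\ge\lambda\|\alpha\|^2-cR/\theta .
\]
The two bounds on $h'(1)$ yield $R\le c(R^{1/2}+\theta^{-1})$. By Young's inequality, $\theta R\le c$, and again $\|\xi\|\le c$.
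\end{proof}

\end{document}
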